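\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\WO}{\textsf{W[1]}}
\newcommand{\FPT}{\textsf{FPT}}

\title{Token sliding on graphs of girth five:\\ a short proof and a polynomial kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for token sliding on graphs of girth five}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of \TS\ consists of a graph and two independent sets of size $k$.
One has to decide whether tokens placed on the first set can be brought to the
second by sliding them along edges, one at a time, so that they always form an
independent set. Bartier, Bousquet, Hanna, Mouawad, and Siebertz proved that
the problem is fixed-parameter tractable, with parameter $k$, on graphs of
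girth at least five. We give a short, self-contained proof of their theorem.
It rests on one observation: in such a graph, a token that is free to use both
ends of an edge can always step out of the way of a passing token. The proof
yields a kernel with $O(k^{12})$ vertices, which answers a question of the same
authors, and an algorithm running in time $2^{O(k\log k)}+n^{O(1)}$.
\end{abstract}

\section{Introduction}

Given two solutions of a combinatorial problem, can one be turned into the
other by small changes, each of which again produces a solution? This is the
basic question of \emph{combinatorial reconfiguration}. Introductions to the
area can be found in~\cite{Heuvel,Nishimura}, and its parameterized side is
surveyed in~\cite{Survey}.

\paragraph*{Independent set reconfiguration.}
When the solutions are independent sets, we picture a token on each chosen
vertex, and a change moves a single token. In \TS~\cite{HD} the token has to
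follow an edge, whereas in \TJ~\cite{KMM} it may go anywhere. \TS\ is
polynomial-time solvable on trees~\cite{Trees}, but \textsf{PSPACE}-complete
on planar graphs~\cite{HD} and on graphs of bounded bandwidth~\cite{Wrochna}.

This motivates taking the number $k$ of tokens as a parameter. A problem is
\emph{fixed-parameter tractable} (\FPT) if it can be solved in time
$f(k)\cdot n^{O(1)}$ for a computable function $f$. A \emph{kernel} is an
equivalent instance, computable in polynomial time, whose size is bounded in
terms of $k$. For \TJ, polynomial kernels are known on graphs of girth at least
five~\cite{Girth} and on several other sparse classes~\cite{BC,BDP}. Sliding is
more delicate, because a few tokens can cut the others off from the rest of the
graph. Bartier et al.~\cite{Girth} showed that \TS\ is \WO-hard on bipartite
graphs and \FPT\ on bipartite graphs without four-cycles. Bartier, Bousquet,
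and Mouawad~\cite{Galactic} showed that it is \FPT\ on planar graphs and on
graphs of bounded degree. Building on that work, Bartier, Bousquet, Hanna,
Mouawad, and Siebertz~\cite{Five} proved that it is \FPT\ on all graphs of girth
at least five. Their algorithm reduces the graph to $2^{k^{O(k^3)}}$ vertices,
and they asked whether there is a polynomial kernel.

\paragraph*{Our result.}
We give a simpler proof of the theorem of~\cite{Five}. It also shows that \TS\
has a kernel with $O(k^{12})$ vertices on graphs of girth at least five
(Theorem~\ref{thm:main}). To our knowledge, no polynomial kernel was known for
this class. The only result that we use without proof is Tur\'an's theorem.

\paragraph*{Our methods.}
The proof in~\cite{Five} removes the closed neighborhood of the two independent
sets and sorts the remaining components into four types. It shows separately
that subdivided stars and long shortest paths can store tokens. It then
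alternates between replacing components and moving tokens to vertices of small
degree, and finally discards components according to their isomorphism type.

We store tokens in just one kind of structure, an \emph{induced matching}. If
the girth is at least five, then two disjoint edges are joined by at most one
edge. Hence a token stored on an edge can dodge another token that slides past
it (Lemma~\ref{lem:dodge}). An induced matching need not lie in a single
component, so the same argument covers long paths, large stars, and large
families of small components. We need no bounds on degrees or diameters, and no
isomorphism tests. Instead, we greedily build a small set $X$ of vertices such
that the components of $G-X$ attached to any two vertices of $X$, if there are
any, together contain a large induced matching. The answer then depends only on
$G[X]$ and on which pairs of vertices of $X$ are attached to a common component.

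Several ingredients come from earlier work. The idea of a subgraph that absorbs
tokens and releases them on demand is that of the black holes
of~\cite{Galactic}. Replacing such a subgraph by a gadget, and the rule for
twins, appear in~\cite{Five}. Letting a token that obstructs a path take over
the journey is a standard device, used for instance in~\cite{Girth}. Setting
aside the few vertices with several neighbors in the two independent sets is
familiar from \TJ~\cite{IKO}. Extracting an induced matching from a matching in
a sparse graph is also standard; see~\cite{KKS,LR}. Our contribution is the
dodging argument and the reduction built on it.

We have not tried to optimize the exponent $12$, and it would be interesting to
know how far it can be lowered. One may also ask for a polynomial kernel when
only four-cycles are forbidden as subgraphs, since dodging fails in the presence
of triangles.

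\section{Preliminaries}

\paragraph*{Graphs.}
Graphs are finite and simple. For $S\subseteq V(G)$, the set $N[S]$ consists of
$S$ and all neighbors of its vertices. We write $G[S]$ for the subgraph induced
by $S$, and $G-S$ for $G[V(G)\setminus S]$. We abbreviate $S\cup\{u\}$ and
$S\setminus\{u\}$ to $S+u$ and $S-u$. A \emph{leaf} is a vertex of degree one.
A graph has \emph{girth at least five} if it has no cycle of length three or
four; in such a graph, two vertices have at most one common neighbor. The set
of ends of a matching $M$ is denoted by $V(M)$, and $M$ is \emph{induced} if
$G[V(M)]$ has no edges besides those of $M$. We use Tur\'an's theorem in the
following form (see~\cite{AS}): a graph with $n$ vertices and average degree
$d$ has an independent set of size at least $n/(d+1)$.

\paragraph*{Reconfiguration.}
A \emph{slide} turns an independent set $I$ into an independent set $I-u+v$,
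where $u\in I$ and $uv$ is an edge. We write $I\sim J$ if some sequence of
slides turns $I$ into $J$. Slides are reversible, so $\sim$ is an equivalence
relation. An instance $(G,k,I_s,I_t)$ of \TS\ has independent sets $I_s,I_t$ of
size $k\geq 1$, and asks whether $I_s\sim I_t$ in $G$. Throughout the paper we
put
\[
T=I_s\cup I_t \qquad\text{and}\qquad m=3k^2 .
\]

\section{Reducing the graph}

Let $(G,k,I_s,I_t)$ be an instance in which $G$ has girth at least five. We
first dispose of twin leaves.

\begin{lemma}\label{lem:leaves}
If two leaves $a,b\notin T$ have the same neighbor, then deleting $b$ does not
change the answer.
\end{lemma}

\begin{proof}
A token can enter $\{a,b\}$ only from the common neighbor, and at that moment
both leaves are empty. Hence no set reachable from $I_s$ contains both leaves.
Replacing $b$ by $a$ throughout a sequence from $I_s$ to $I_t$ therefore gives
a sequence in $G-b$. The converse is immediate. \qed
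\end{proof}

Let $X\subseteq V(G)$. For $y\in X$, let $U(y)$ be the union of the vertex sets
of those components of $G-X$ that contain a neighbor of $y$. For $y,z\in X$,
possibly equal, put $U(y,z)=U(y)\cap U(z)$. The pair $y,z$ is \emph{linked} if
$U(y,z)\neq\emptyset$.

\begin{definition}\label{def:core}
A set $X$ with $T\subseteq X\subseteq V(G)$ is a \emph{core} of $G$ if
\begin{enumerate}
\item[(a)] every vertex outside $X$ has at most one neighbor in $T$, and
\item[(b)] for every linked pair $y,z$, the graph $G[U(y,z)]$ has an induced
matching with $m$ edges.
\end{enumerate}
\end{definition}

We will show that everything outside a core can be replaced by a few short
paths, and then that a small core is easy to find.

\subsection{Storing tokens on an induced matching}

A \emph{layout} in a graph $H$ is a pair $(S,A)$, where $S$ is an independent
set and $A$ is an induced matching of $H-N[S]$. Adding to $S$ one end of each
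edge of $A$ gives an independent set. All sets obtained in this way are
equivalent, since each token on $A$ can cross its own edge freely. We write
$[S,A]$ for any one of them.

\begin{lemma}\label{lem:dodge}
Let $H$ have girth at least five, and let $u$ and $v$ lie in the same component
of $H-N[S]$. If $(S+u,A)$ and $(S+v,A)$ are layouts, then
$[S+u,A]\sim[S+v,A]$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Let $P$ be a shortest path from $u$ to $v$ in
$H-N[S]$.

Suppose first that $P$ avoids $V(A)$, as it does when $A=\emptyset$. For each
edge $xx'$ of $P$, every edge of $A$ has an end adjacent to neither $x$ nor
$x'$, since otherwise the two edges would span a cycle of length three or four.
Move the token on $u$ along $P$, and just before it slides from $x$ to $x'$,
put every token of $A$ on such an end of its edge. All these slides are legal,
because $A$ is induced and both $P$ and $V(A)$ avoid $N[S]$.

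Suppose now that $P$ contains an end $w$ of an edge $e\in A$. Then $w$ is
neither equal nor adjacent to $u$ or $v$. As $P$ is a shortest path, its part
from $w$ to $v$ avoids $N[u]$, and its part from $u$ to $w$ avoids $N[v]$.
Applying the induction hypothesis first with $S+u$ and then with $S+v$ in place
of $S$, we get
\[
[S+u+w,\,A-e]\;\sim\;[S+u+v,\,A-e]\;\sim\;[S+w+v,\,A-e].
\]
The first set is a choice of $[S+u,A]$ and the last is a choice of $[S+v,A]$.
\qed
\end{proof}

\subsection{Replacing the outside of a core}

Fix a graph $H$ of girth at least five with a core $X$. Until the end of the
proof of Lemma~\ref{lem:simulate}, the sets $U(\cdot)$ refer to $H$. Let $Y$ be
the set of vertices of $X$ that have a neighbor outside $X$, and let
$K=X\setminus Y$. Thus $y\in Y$ if and only if the pair $y,y$ is linked.

Let $M$ be a maximum induced matching of $H-X$. It is maximum within every
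component of $H-X$. By~(b), it therefore has at least $m$ edges inside $U(y,z)$
for every linked pair $y,z$, and in particular inside $U(y)$ for every $y\in Y$.

Consider a list $x_1,\dots,x_k$ of vertices of $X$ whose entries in $K$ are
distinct and form an independent set $S$. Entries in $Y$ may be repeated or
adjacent. For each $j$ with $x_j\in Y$ choose an edge $e_j\in M$ inside
$U(x_j)$, all these edges being distinct, and let $A$ be the set of chosen
edges. Then $(S,A)$ is a layout, and we call $[S,A]$ a \emph{shadow} of the
list. We also speak of shadows of $I_s$ and $I_t$, listed in any order.

\begin{lemma}\label{lem:park}
Each $I\in\{I_s,I_t\}$ is equivalent in $H$ to all of its shadows.
\end{lemma}

\begin{proof}
We first reach one shadow. Start with $M'=M$. As long as some vertex of $I$ has
neighbors in at least one but fewer than $k$ edges of $M'$, remove those edges
from $M'$. Each vertex of $I$ causes this at most once, so fewer than $k^2$
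edges are removed. Hence $M'$ still has at least $k$ edges inside $U(y)$ for
every $y\in Y$.

Every vertex of $I$ with a neighbor in $V(M')$ now has neighbors in at least
$k$ edges of $M'$. Slide the tokens on these vertices, one after another, to
distinct edges of $M'$. This is legal by~(a) and because $M'$ is induced. We
arrive at a set $[S,A]$, where $A\subseteq M'$ and where $S\subseteq I$ has no
neighbor in $V(M')$.

While $S$ meets $Y$, do the following. Take a shortest path in $H-X$ from a
neighbor of $S$ to an end $q$ of an edge $f\in M'\setminus A$; such a path
exists because $|A|<k$. Only the first vertex of this path has a neighbor in
$S$, and by~(a) it has exactly one, say $y$. So $f$ lies in $U(y)$, and $y$ and
$q$ are in the same component of $H-N[S-y]$. Lemma~\ref{lem:dodge} gives
$[S,A]\sim[S-y,A+f]$, and we continue from this set. When the process stops,
we have a shadow of $I$.

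It remains to connect any two shadows of $I$. In a shadow, the edge chosen for
$y\in I\cap Y$ can be exchanged for any unused edge of $M$ inside $U(y)$. This
follows from Lemma~\ref{lem:dodge}, since the two edges are connected within
$U(y)+y$, which avoids $N[I\cap K]$. As $m\geq 3k$, for any two shadows there
is a third that shares no edge with either, and both can be turned into it by
such exchanges. \qed
\end{proof}

\begin{lemma}\label{lem:simulate}
Let $G$ be a graph with $X\subseteq V(G)$ and $G[X]=H[X]$, and suppose that $G$
and $H$ have the same linked pairs. If $I_s\sim I_t$ in $G$, then
$I_s\sim I_t$ in $H$.
\end{lemma}

\begin{proof}
Follow the individual tokens through a sequence of slides from $I_s$ to $I_t$
in $G$. At any moment, the \emph{anchor} of a token is the first vertex of $X$
that it occupies from that moment on; it exists because $I_t\subseteq X$. A
token in $X$ is its own anchor's occupant, and a token outside $X$ has its
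anchor in $Y$. So the anchors in $K$ are exactly the occupied vertices of $K$,
and the list of anchors has shadows in $H$. This list is $I_s$ at the start and
$I_t$ at the end. By Lemma~\ref{lem:park}, it suffices to show that every
shadow of the list before a slide is equivalent in $H$ to some shadow of the
list after it.

Let a token slide from $u$ to $v$. If $u\notin X$, then no anchor changes, so
assume that $u\in X$. Write the given shadow as $[S+p,A]$, where $S\subseteq K$
and $A\subseteq M$ represent the other $k-1$ tokens. Here $p=u$ if $u\in K$,
and otherwise $p$ is an end of the edge chosen for the moving token inside
$U(u)$. Choose a vertex $q$ as follows.
\begin{itemize}
\item If $v\in K$, let $q=v$.
\item If $v\in Y$, let $q$ be an end of an edge of $M\setminus A$ inside $U(v)$.
\item If $v\notin X$, let $z$ be the new anchor of the token. The component of
$G-X$ containing $v$ shows that $u,z$ is linked in $G$, and hence in $H$. Let
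$q$ be an end of an edge of $M\setminus A$ inside $U(u,z)$.
\end{itemize}
In each case $[S+q,A]$ is a shadow of the new list, and $H$ has a walk from $p$
to $q$ that meets $X$ only within $\{u,v\}$. This walk avoids $N[S]$. Indeed,
$S\subseteq K$ has no neighbor outside $X$, and the vertices of $\{u,v\}\cap X$
lie outside $N[S]$ because the slide is legal in $G$ and $G[X]=H[X]$.
Lemma~\ref{lem:dodge} now gives $[S+p,A]\sim[S+q,A]$. \qed
\end{proof}

\begin{corollary}\label{cor:replace}
Let $G$ have girth at least five and let $X$ be a core of $G$. Obtain $G'$ from
$G[X]$ by adding, for every linked pair $y,z$, exactly $m$ paths
$y\,a\,b\,c\,d\,z$, each with four new vertices $a,b,c,d$ of its own (for $y=z$
these are five-cycles). Then $G'$ has girth at least five, and $I_s\sim I_t$ in
$G$ if and only if $I_s\sim I_t$ in $G'$.
\end{corollary}

\begin{proof}
A cycle through a new vertex uses all five edges of its path, so $G'$ has girth
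at least five. The graphs $G$ and $G'$ agree on $X$ and have the same linked
pairs. Moreover, $X$ is a core of $G'$: each new vertex has at most one
neighbor in $X$, and the middle edges $bc$ form an induced matching. Apply
Lemma~\ref{lem:simulate} with $H=G'$, and again with the roles of $G$ and $G'$
exchanged. \qed
\end{proof}

\subsection{Bounding the size of the core}

\begin{lemma}\label{lem:matching}
In a graph of girth at least five, every matching with $\nu\geq 8m^2$ edges
contains an induced matching with $m$ edges.
\end{lemma}

\begin{proof}
Work in the subgraph induced by the $2\nu$ ends of the matching, and let $d(u)$
denote the degree of $u$ in it. The non-backtracking walks of length one or two
from a vertex $v$ have distinct ends, so $\sum_{u\in N(v)}d(u)\leq 2\nu$.
Summing over $v$ gives $\sum_u d(u)^2\leq(2\nu)^2$. By the Cauchy--Schwarz
inequality, the average degree is at most $\sqrt{2\nu}$. Contracting the
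matching leaves a graph with $\nu$ vertices and average degree at most
$2\sqrt{2\nu}-2$. By Tur\'an's theorem, this graph has an independent set of
size at least $\sqrt{\nu/8}\geq m$, which corresponds to an induced matching.
\qed
\end{proof}

\begin{lemma}\label{lem:core}
Let $G$ have girth at least five, and suppose that no two leaves outside $T$
have the same neighbor. In polynomial time one can find a core $X$ of $G$ with
$O(m^6)$ vertices and at most $m^2$ linked pairs.
\end{lemma}

\begin{proof}
Let $X_0$ consist of $T$ and all vertices with at least two neighbors in $T$.
Then $|X_0|\leq 2k+\binom{2k}{2}\leq m$. Put $b=17m^2$, start with $X=X_0$, and
apply the following rule as long as possible:
\[
\text{if } 0<|U(y,z)|\leq b^2 \text{ for some } y,z\in X,
\text{ then add } U(y,z) \text{ to } X.
\]
The rule moves entire components of $G-X$ into $X$, so only vertices of $X_0$
ever have neighbors outside $X$. Hence there are at most $m^2$ linked pairs. A
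pair to which the rule is applied is never linked again. Thus the rule is
applied at most $m^2$ times, and in the end $|X|\leq m+m^2b^2=O(m^6)$.

Condition~(a) holds because $X_0\subseteq X$. For~(b), let $y,z$ be linked and
put $U=U(y,z)$, so that $|U|>b^2$. By Lemma~\ref{lem:matching}, it is enough to
show that a maximal matching of $G[U]$ has at least $8m^2$ edges. Suppose it
has fewer, and let $B$ consist of $X_0$ and the ends of this matching. Then
$|B|\leq b$. Every vertex of $U\setminus B$ lies outside $T$, has at least one
neighbor, and has all its neighbors in $B$. At most $b$ of these vertices are
leaves, by assumption. At most $\binom b2$ have two or more neighbors, by the
girth. So $|U|\leq 2b+\binom b2\leq b^2$, a contradiction. \qed
\end{proof}

\section{The algorithm}

\subsection{Outline}

On an instance $(G,k,I_s,I_t)$ with $n$ vertices and girth at least five, the
algorithm performs four steps.
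\begin{enumerate}
\item Delete leaves by Lemma~\ref{lem:leaves} as long as possible.
\item Compute the core $X$ of Lemma~\ref{lem:core}.
\item Build the graph $G'$ of Corollary~\ref{cor:replace}.
\item Decide whether $I_s\sim I_t$ in $G'$ by a breadth-first search over the
independent sets of size $k$.
\end{enumerate}

\subsection{Analysis}

The first three steps take polynomial time. By Lemma~\ref{lem:leaves} and
Corollary~\ref{cor:replace}, they preserve the answer and produce a graph of
girth at least five. This graph has at most $|X|+4m\cdot m^2=O(k^{12})$
vertices. It therefore has $2^{O(k\log k)}$ independent sets of size $k$, and
the last step takes time $2^{O(k\log k)}$. We have proved the following.

\begin{theorem}\label{thm:main}
On graphs of girth at least five, \TS\ parameterized by $k$ has a kernel with
$O(k^{12})$ vertices and can be solved in time $2^{O(k\log k)}+n^{O(1)}$. In
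particular, it is fixed-parameter tractable.
\end{theorem}

\end{document}
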